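\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\begin{abstract}
Keating and Uebersch\"ar computed fractal exponents for the eigenfunctions of the arithmetic \v{S}eba billiard. Their formula holds for a bounded range of moments $q$, contains an undetermined constant, and assumes a growth rate $(\log x)^{\alpha}$, $\frac14<\alpha<\frac12$, for the mean distance between the new and the old eigenvalues.

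We derive this growth rate from the spectral equation, for weak, strong and intermediate coupling, and we determine the R\'enyi entropy of almost every new eigenfunction, up to $o(1)$, in the full range $q>\frac12$. At constant strong coupling $\alpha=(1+\log\log2)/(2\log 2)$ and $D_q=\frac{\log 2}{2\alpha}(1-\frac1{2q})$. The displacements of the new eigenvalues obey a Cauchy law.

Almost every eigenfunction turns out to be monofractal when the scale is not allowed to depend on $q$. We prove, however, that for almost every coupling constant there is a sparse sequence of eigenfunctions which is multifractal on such a scale, with an explicit spectrum of exponents.
\end{abstract}

\title[Fractal exponents of the \v{S}eba billiard]{The fractal exponents \\ of the arithmetic \v{S}eba billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Quantum systems which lie between integrability and chaos are expected to have eigenfunctions which are neither localized nor evenly spread. The usual way to measure this is through the moments of the eigenfunctions, and one speaks of multifractality if different moments scale with different exponents. There are few models in which such exponents can be computed rigorously. One of them is \v{S}eba's billiard \cite{Se90}, the Laplacian on a flat torus perturbed by a point scatterer.

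On the square torus the analysis of this model rests on the arithmetic of sums of two squares. Almost all new eigenfunctions equidistribute \cite{RU12,KU14}, although there are scarred subsequences \cite{KLR}. For a fixed self-adjoint extension, Rudnick and Uebersch\"ar \cite{RU14} showed that the new eigenvalues are on average very close to the old ones. A stronger perturbation is obtained by letting the extension vary with the energy \cite{Sh94,BGS01,U14}. In this strong coupling regime the position of a typical new eigenvalue has remained an open question, see \cite[\S3.2]{KeU22}.

Keating and Uebersch\"ar \cite{KeU22} introduced fractal exponents $d_q$ and $D_q$ for the new eigenfunctions, and computed them in a range of $q$ under a hypothesis on that position; see also the survey \cite{U23}. Later work has treated star graphs \cite{KeU22b,Ni26} and the thermodynamic limit in dimension at least five \cite{KeU26}, and Lutsko \cite{Lu26} has determined the spacing distribution on the cubic three-torus. For the square torus we know of no improvement on the theorem of \cite{KeU22}.

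In this paper we remove the hypothesis from that theorem, evaluate both of the unknown constants in it, and extend it to every $q$ for which the moments converge. We also determine the moments for an arbitrary interlacing sequence of eigenvalues, and use them to find eigenfunctions whose R\'enyi entropy depends on $q$ to leading order.

Several of our tools are adapted from earlier work. We detect sums of two squares with weights of the kind introduced by Hooley \cite{Ho71}. Our correlation bounds are a simple case of those of Nair--Tenenbaum type \cite{He12}. Integers with a prescribed number of prime factors in almost all very short intervals were studied by Goudout \cite{Go17}; here we need intervals attached to a sparse set of centres. The use of fractional moments and of spectral averaging is borrowed from the theory of random operators \cite{AM93,SW86}. The Cauchy law for a spectral function at a uniformly random energy goes back to Boole's identity, see \cite{KMW03,AW15}.

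\section{Background and statement of the results}

\subsection{Entropies and fractal exponents}
Let $r(n)=\#\{\xi\in\Z^2:|\xi|^2=n\}$, and let $\cN=\{0=n_0<n_1<\cdots\}$ be the set of $n$ with $r(n)>0$. This is the Laplace spectrum of $\R^2/2\pi\Z^2$. A sequence $\Lambda=(\lambda_j)_{j\ge1}$ is {\em interlacing} if $n_{j-1}<\lambda_j<n_j$. Let $\Delta(\lambda)$ be the distance from $\lambda$ to $\cN$, let $\Delta_j=\Delta(\lambda_j)$, and let $\tilde n_j$ be an element of $\cN$ nearest to $\lambda_j$. We write $\ave{\Delta_j}_x$ for the mean of $\Delta_j$ over $\lambda_j\le x$.

The new eigenfunction with eigenvalue $\lambda$ has Fourier coefficients $(|\xi|^2-\lambda)^{-1}$. It defines a probability measure on $\Z^2$,
$$\mu_\lambda(\xi)=\frac{(|\xi|^2-\lambda)^{-2}}{\zeta_\lambda(2)},\qquad \zeta_\lambda(s)=\sum_{n\in\cN}\frac{r(n)}{|n-\lambda|^{s}}.$$
The series converges precisely for $s>1$. For $q>\frac12$ put
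$$m_q(\lambda)=\Delta(\lambda)^{2q}\zeta_\lambda(2q),\qquad h_q=\log m_q,\qquad H_q=\frac{h_q-qh_1}{1-q}.$$
Then $H_q(\lambda)$ is the R\'enyi entropy of $\mu_\lambda$. At $q=1$ it is defined by continuity and is the Shannon entropy. It is non-increasing in $q$.

In \cite{KeU22} the scaling parameter is the area $2\pi G$ of an annulus, chosen so that the mean contribution to $m_q$ from its complement, which is asymptotic to $\frac{2\pi}{2q-1}\ave{\Delta_j}_\lambda^{2q}G^{1-2q}$, equals $1$. Up to a bounded factor this area is
$$N_q(\lambda)=\ave{\Delta_j}_\lambda^{2q/(2q-1)}.$$
We use this formula for all $q>\frac12$, without the side condition $G/\sqrt{\log\lambda}\to\infty$ imposed there. If $N_q\to\infty$, the fractal exponents of a subsequence $\Lambda'\subset\Lambda$ are
$$d_q(\Lambda')=\limsup_{\lambda\in\Lambda'}\frac{h_q(\lambda)}{\log N_q(\lambda)},\qquad D_q(\Lambda')=\limsup_{\lambda\in\Lambda'}\frac{H_q(\lambda)}{\log N_q(\lambda)}.$$

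The main theorem of \cite{KeU22} assumes that $\ave{\Delta_j}_x=(\log x)^{\alpha+o(1)}$ for some $\alpha\in(\frac14,\frac12)$. It states that, along a subsequence of full density,
\begin{equation}\label{KU}
d_q=\frac{\log 2}{2\alpha}\Big(1-\frac1{2q}\Big),\qquad D_q=\frac1{2\alpha}\Big(1-\frac1{2q}\Big)\frac{2cq-\log2}{q-1}
\end{equation}
for $\max\{1,\frac{1-\log 2}{2-4\alpha}\}<q\le\frac1{2-4\alpha}$. Here $c=\liminf h_1/\log\log\lambda$ is an undetermined number in $[\frac12\log2,1]$.

\subsection{The exponents at every coupling}
Define
$$F(z)=\sum_{n\in\cN}r(n)\Big(\frac1{n-z}-\frac n{n^2+1}\Big),\qquad S(z)=F(z)+\pi\log z-C_0,$$
where $C_0=\lim_{t\to+\infty}(F(-t)+\pi\log t)$.

\begin{defn}\label{quant}
Let $b\geq0$, and let $\beta$ be a real function such that $\beta'(t)\ll t^{-1/2}$ and $1+|\beta(t)|=(\log t)^{b+o(1)}$ as $t\to\infty$. A {\bf quantization} with coupling function $\beta$ and exponent $b$ is an interlacing sequence which satisfies
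$$S(\lambda_j)=\beta(\lambda_j)+O(\lambda_j^{-1/10}).$$
\end{defn}

The weak coupling equation $F(\lambda)=\mathrm{const}$ has $b=1$. The strong coupling equation of \cite{KeU22} is
\begin{equation}\label{strong}
\sum_{|m-n|\le n^{1/2}}\frac{r(m)}{m-\lambda}=\beta(\lambda),
\end{equation}
where $n$ is an endpoint of the gap of $\cN$ containing $\lambda$. We check in section \ref{sec-back} that its solutions satisfy Definition \ref{quant}. Constant $\beta$ has $b=0$, and non-zero multiples of $(\log\lambda)^b$ give the intermediate regimes.

Our main result is the following. Its proof is completed in section \ref{sec-main}.

\begin{thm}[The scaling law]\label{main}
Let $\Lambda$ be a quantization with exponent $b\ge0$.
\begin{itemize}
\item[(i)] We have $\ave{\Delta_j}_x=(\log x)^{\alpha(b)+o(1)}$, where
$$\alpha(b)=\begin{cases}\dfrac{1+2b}{2\log2}\Big(1-\log\dfrac{1+2b}{\log 2}\Big),& b\le\log2-\frac12,\\[2mm] \frac12-b,& b\ge\log2-\frac12.\end{cases}$$
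\item[(ii)] There is a subsequence $\Lambda'$ of full density along which
$$r(\tilde n_j)=(\log\lambda_j)^{\frac12\log2+o(1)},\qquad \Delta_j=(\log\lambda_j)^{\frac12\log2-b+o(1)},$$
and, for every $q>\frac12$,
$$h_q(\lambda_j)=\log r(\tilde n_j)+o(1),\qquad H_q(\lambda_j)=\log r(\tilde n_j)+o(1).$$
\item[(iii)] If $b<\frac12$, which is equivalent to $\alpha(b)>0$, then for every $q>\frac12$
$$d_q(\Lambda')=D_q(\Lambda')=\frac{\log2}{2\alpha(b)}\Big(1-\frac1{2q}\Big),$$
and the upper limits which define these exponents are limits.
\end{itemize}
\end{thm}

In particular $c=\frac12\log2$. For constant $\beta$ we obtain
$$\alpha=\frac{1+\log\log2}{2\log2}=0.4569\ldots,\qquad D_q=\frac{(\log2)^2}{1+\log\log2}\Big(1-\frac1{2q}\Big).$$
Even with this value of $\alpha$ in hand, \eqref{KU} would cover only $1.78\ldots<q\le5.80\ldots$. The number $1-2\alpha=0.0860\ldots$ is the exponent familiar from the multiplication table problem \cite{Fo08}.

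\begin{remark}
Since $m_1(\lambda_j)\sim r(\tilde n_j)$, the measure $\mu_{\lambda_j}$ is asymptotically uniform on the lattice points of one circle. Thus the dependence on $q$ in (iii) is due entirely to $N_q$. With the scaling parameter $(\log\lambda)^{\frac12\log 2}$, which \cite{KeU22} uses for weak coupling, (ii) gives $d_q=D_q=1$ for all $b\geq0$ and $q>\frac12$.
\end{remark}

We can also describe the position of the new eigenvalues in distribution.

\begin{thm}[A Cauchy law]\label{cauchy}
For any quantization, the numbers
$$\beta(\lambda_j)+\frac{r(\tilde n_j)}{\lambda_j-\tilde n_j},\qquad \lambda_j\le x,$$
have the limiting distribution $\pi(\pi^4+t^2)^{-1}dt$ as $x\to\infty$.
\end{thm}

This is proved in section \ref{sec-loc}. It is the only result for which we use the preprint \cite{MR20} of Matom\"aki and Radziwi{\l}{\l}.

\subsection{Arbitrary interlacing sequences}
The proof of \eqref{KU} does not use the spectral equation. In the same generality we have the following theorem, proved in section \ref{sec-zeta}.

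\begin{thm}\label{general}
Every interlacing sequence has a subsequence of full density along which $r(\tilde n_j)=(\log\lambda_j)^{\frac12\log2+o(1)}$ and, for every $q>\frac12$,
$$m_q(\lambda_j)=r(\tilde n_j)+\Delta_j^{2q}(\log\lambda_j)^{q(2^{1/(2q)}-2)+o(1)}.$$
\end{thm}

\begin{remark}
Suppose only that $\ave{\Delta_j}_x=(\log x)^{\alpha+o(1)}$ with $0<\alpha\le\frac12$. By Markov's inequality, the formula for $d_q$ in \eqref{KU} then holds whenever
$$\alpha\le a(q):=1-2^{1/(2q)-1}+\frac{\log2}{4q},$$
and $c=\frac12\log2$ whenever $\alpha\le a(1)=0.4661\ldots$. Both thresholds are sharp. Indeed, almost all gaps of $\cN$ have length $(\log n_j)^{1/2+o(1)}$, by \eqref{pair} below and Landau's theorem, and one may take $n_j-\lambda_j=\min\{(\log (n_j+2))^\alpha,\frac12(n_j-n_{j-1})\}$.
\end{remark}

\subsection{A multifractal regime}
For the midpoints $\lambda_j=\frac12(n_{j-1}+n_j)$, the second term in Theorem \ref{general} dominates for every $q$. Along a subsequence of full density we obtain
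\begin{equation}\label{spectrum}
\frac{h_q(\lambda_j)}{\log\log\lambda_j}\to q\big(2^{1/(2q)}-1\big),\qquad
\frac{H_q(\lambda_j)}{\log\log\lambda_j}\to\frac{q\big(\sqrt2-2^{1/(2q)}\big)}{q-1}.
\end{equation}
The last function decreases from $2-\sqrt2$ to $\sqrt2-1$ on $(\frac12,\infty)$, and takes the value $(\log 2)/\sqrt2$ at $q=1$. So the breakdown of multifractality which was suspected in \cite{KeU22} for rigid sequences, those with $\alpha=\frac12$, does not occur for the midpoints.

By Theorem \ref{main}, no quantization in the sense of Definition \ref{quant} is rigid. Nevertheless the spectrum \eqref{spectrum} does occur among the eigenfunctions of the billiard.

\begin{thm}[Multifractal eigenfunctions]\label{multi}
For Lebesgue almost every $\beta\in\R$, every quantization with constant coupling function $\beta$ has an infinite subsequence along which \eqref{spectrum} holds for all $q>\frac12$.
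\end{thm}

This subsequence has density zero, by Theorem \ref{main}. The proof, in section \ref{sec-zeta}, shows that it becomes typical, in a sequence of energy windows, if the solutions of $S(\lambda)=\beta$ are counted with their spectral weights $1/S'(\lambda)$. We do not know whether the theorem holds for every $\beta$.

\subsection{Notation}
Throughout, $x\to\infty$ and $L=\log x$. We write $U\lesssim V$ for $U\le L^{o(1)}V$. The letter $\gamma$ denotes a small positive constant which may change from line to line. We set $0^u=0$ for all real $u$, and
$$\kappa(u)=2^{u-1}-1,\qquad E_u=L^{\kappa(u)},\qquad T_u=L^{\kappa'(u)},\qquad \ell_u(T)=T^u/E_u.$$
The function $\kappa$ is strictly convex, with $\kappa(0)=-\frac12$, $\kappa(1)=0$ and $\kappa'(1)=\log2$. We use the elementary bound $n_j-n_{j-1}\ll n_j^{1/4}$, and the Selberg--Delange estimate \cite[Ch.~II.5]{Te15}
\begin{equation}\label{SD}
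\sum_{x<n\le2x}r(n)^u\asymp xE_u\qquad(u\in\R\text{ fixed}).
\end{equation}
Suppose that each of countably many statements holds for a proportion $1-o(1)$ of the $\lambda_j\in(x,2x]$. Then there is one subsequence of full density along which each of them eventually holds. We use this diagonal argument without further comment.

\section{Background on the spectral equation}\label{sec-back}

\subsection{The function $S$}
Write $\sum_{n\le t}r(n)=\pi t+\mathcal R(t)$, so that $\mathcal R(t)\ll1+t^{1/3}$, and let $W$ be the window in \eqref{strong}. The difference between $F(\lambda)$ and the sum in \eqref{strong} is
$$\int\Big(\frac{1_{t\notin W}}{t-\lambda}-\frac t{t^2+1}\Big)(\pi\,dt+d\mathcal R(t)).$$
The measure $\pi\,dt$ contributes $-\pi\log\lambda+O(\lambda^{-1/4})$. On integrating by parts, $d\mathcal R$ contributes a constant plus $O(\lambda^{-1/6})$. The same computation for $\lambda\to-\infty$, with no window, identifies the constant as $C_0$. So the sum in \eqref{strong} is $S(\lambda)+O(\lambda^{-1/6})$, as claimed (cf.\ \cite{U14}).

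Poisson summation, applied to $F(z)-F(-1)$, gives
\begin{equation}\label{poisson}
S(z)=i\pi^2+2\pi\sum_{m\ge1}r(m)K_0(-2\pi i\sqrt{mz}),\qquad\im z>0.
\end{equation}

\begin{lem}\label{meansq}
For $1\le y\le x^{1/10}$ we have $\int_x^{2x}|S(t+iy)-i\pi^2|^2dt\ll xL/y$.
\end{lem}
\begin{proof}
Write $\sqrt{t+iy}=\sqrt t+i\theta$, where $\re\theta\asymp|\theta|\asymp\theta_0:=y/\sqrt x$. Insert $K_0(w)=\sqrt{\pi/2w}\,e^{-w}(1+O(1/|w|))$ in \eqref{poisson}. The error terms contribute $O(x^{-1/2})$. Since $e^{-2\pi\theta\sqrt m}=\int_{\sqrt m}^\infty2\pi\theta e^{-2\pi\theta v}dv$, the main terms contribute
$$\ll x^{-1/4}\int_0^\infty\theta_0e^{-\gamma\theta_0v}\Big|\sum_{1\le m\le v^2}r(m)m^{-1/4}e^{2\pi i\sqrt{mt}}\Big|dv.$$
By the mean value theorem of \cite{MV74} and \eqref{SD}, the inner sum has mean square $\ll v\log(2+v)(1+v/\sqrt x)$ on $[x,2x]$. Now apply Minkowski's inequality.
\end{proof}

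For $t_0\asymp x$ we freeze the slowly varying terms and put
$$\Phi^{t_0}(z)=F(z)+\pi\log t_0-C_0-\beta(t_0).$$
If $z$ and $\lambda_j$ are within $O(x^{1/4})$ of $t_0$, then
\begin{equation}\label{freeze}
\Phi^{t_0}(z)=S(z)-\beta(t_0)+O(x^{-3/4}),\qquad\Phi^{t_0}(\lambda_j)=O(x^{-1/10}).
\end{equation}

\subsection{Herglotz functions}
Let $\cH$ be the class of meromorphic functions
$$g(z)=a+\sum_ia_i\Big(\frac1{p_i-z}-\frac{p_i}{p_i^2+1}\Big),\qquad a,p_i\in\R,\quad a_i>0.$$
Let $\Phi\in\cH$ differ from $F$ by a real constant and finitely many terms. Then $|\Phi(iy)|\to\infty$ as $y\to\infty$, so the Herglotz representation shows that $-1/\Phi\in\cH$. The poles of $-1/\Phi$ are the zeros $\lambda$ of $\Phi$, with weights $1/\Phi'(\lambda)$.

Let $g\in\cH$ and $z=t+iy$ with $y>0$. If $t$ is not a pole, Cauchy--Schwarz gives
\begin{equation}\label{CS}
|g(t)-g(z)|\le\sqrt{g'(t)\,y\im g(z)}.
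\end{equation}
Poisson's formula for the bounded functions $e^{i\xi g}$, $\xi>0$, shows that $g$ maps harmonic measure at $z$ to harmonic measure at $g(z)$. This gives a local form of Boole's inequality: for $V>0$,
\begin{equation}\label{boole}
\meas\{t':|t'-t|\le y,\ |g(t')-\re g(z)|\geq V\}\ll y\im g(z)/V.
\end{equation}

\begin{lem}\label{herg}
Let $X\ge2$, $I=[t_0-X,t_0+X]$, $z_0=t_0+100iX$ and $g\in\cH$. Then
\begin{equation}\label{mass}
\sum_{p_i\in I}a_i\ll X|g(z_0)|.
\end{equation}
Consider a family of points $z=t+iy$ with $t\in I$ and $1\le y\le X$, such that the intervals $(t-y,t+y)$ cover no point more than $K$ times. Then
\begin{align}
\sum_zy|g(z)|&\ll KX(\log X)|g(z_0)|,\label{sum1}\\
\sum_z\sqrt{y\im g(z)}&\ll K(\log X)\Big(\sum_{p_i\in I}\sqrt{a_i}+\sqrt{X|g(z_0)|}\Big).\label{sum2}
\end{align}
\end{lem}
\begin{proof}
We have $\sum_ia_i|p_i-z_0|^{-2}=\im g(z_0)/(100X)$, which gives \eqref{mass}. For every real $p$,
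\begin{equation}\label{kernel}
\sum_z\frac y{|p-z|}\ll K\int_{t_0-2X}^{t_0+2X}\frac{dt}{1+|t-p|}\ll\frac{KX\log X}{|p-z_0|}.
\end{equation}
Since $\sum_z y\ll KX$ and $|g(z)-g(z_0)|\ll X\sum_ia_i|p_i-z|^{-1}|p_i-z_0|^{-1}$, we obtain \eqref{sum1}.

Next, $y\im g(z)=\sum_ia_iy^2|p_i-z|^{-2}$. If $p_i$ lies beyond the endpoint $e$ of $I$, then $|p_i-z|\gg|e-z||p_i-z_0|/X$. All such poles together therefore contribute no more than a single pole at $e$ of weight $O(X|g(z_0)|)$. Take square roots term by term and use \eqref{kernel} to get \eqref{sum2}.
\end{proof}

\section{Sums of two squares in very short intervals}\label{sec-short}

\subsection{Correlations}
Let $\chi$ be the non-trivial character modulo $4$ and $\rho=r/4=1*\chi$. Put
$$\vartheta=\frac{\log L}{\sqrt{\log\log L}},\qquad P=x^{1/\vartheta},\qquad\rho_P(n)=\prod_{p\le P}\rho(p^{v_p(n)}).$$
An integer $1\leq n\le3x$ has $O(\vartheta)=o(\log L)$ prime factors above $P$. Hence $\rho(n)\lesssim\rho_P(n)$, and $\rho(n)\ge\rho_P(n)$ if $n\in\cN$. In particular $r(n)^u\lesssim\rho_P(n)^u$ for each real $u$.

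We call a function {\em local} if it has the form $\omega_2(n\bmod4)\prod_{2<p\le P}\omega_p(v_p(n))$, where $0\le\omega_2\le C$, $\omega_p(0)=1$ and $0\le\omega_p(k)\le(k+1)^C$ for a fixed $C$. We write $\M$ for the mean over $\nu\in\prod_p\Z_p$ with respect to Haar measure. The following proposition is proved in section \ref{sec-model}.

\begin{prop}\label{model}
Fix $k$, $A$ and $e\in\{0,1,2\}$ with $e\le k$. Let $h_1,\dots,h_k$ be distinct integers with $|h_i|\le L^A$. Let $f_1,\dots,f_k$ be local, and suppose that $f_i$ is supported on $1\bmod4$ for $i\le e$. Then
\begin{multline*}
\frac1x\sum_{x<n\le2x}\prod_{i\le e}\rho(n+h_i)\prod_{i\le k}f_i(n+h_i)\\
=\M\prod_{i\le e}2\rho_P(\nu+h_i)\prod_{i\le k}f_i(\nu+h_i)+O(L^{-A}).
\end{multline*}
\end{prop}

These means factor over the primes. For instance $\M\rho_P^u\asymp(\log P)^{\kappa(u)}=E_uL^{o(1)}$. Consider the factor of $\M\prod_if_i(\nu+h_i)$ at an odd prime $p$. It equals the product of the factors of the $\M f_i$ times $1+O(1/p)$. If $p$ divides no difference $h_i-h_{i'}$, then it divides at most one $\nu+h_i$, and the ratio is $1+O(p^{-2})$. Therefore, for fixed real $u_i$,
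\begin{equation}\label{upper}
\frac1x\sum_{x<n\le2x}\prod_{i\le k}\rho_P(n+h_i)^{u_i}\lesssim\prod_{i\le k}E_{u_i}.
\end{equation}

For $0\le u\le1$ let $\PP_u$ and $\PP'_u$ be the probability measures on the integers $n\in(x,2x]$ which are proportional to $r(n)^u$ and $\rho_P(n)^u$. Thus $\PP_0$ is uniform on $\cN\cap(x,2x]$. Let $\PP_*=\PP'_*$ be uniform on all integers in $(x,2x]$. Expectations are denoted by $\E_u$ and $\E'_u$. For $u\in[0,1]\cup\{*\}$ and fixed real $v$ we have $\PP_u\lesssim\PP'_u$ and
\begin{equation}\label{pair}
\E_u\,r(n+h)^v\lesssim\E'_u\,r(n+h)^v\lesssim E_v\qquad(1\le|h|\le L^A).
\end{equation}
We also record that, for any event $\cE$, any $s>1$ and $1\le U\le x$,
\begin{equation}\label{tail}
\PP_u(\cE)\ll L\,\PP_*(\cE)^{1/2},\qquad\E_*\sum_{|m-n|>U}\frac{r(m)}{|m-n|^s}\ll U^{1-s}.
\end{equation}
The first bound is Cauchy--Schwarz with \eqref{SD}. The second follows by interchanging the sums.

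Call $m$ {\em $(v,\delta)$-regular} if $T_vL^{-\delta}\le r(m)\le T_vL^\delta$. For any other $m$, and $\eta>0$,
$$r(m)^v\le r(m)^{v+\eta}(T_vL^\delta)^{-\eta}+r(m)^{v-\eta}(T_vL^{-\delta})^\eta.$$
For small $\eta$ we have $\kappa(v\pm\eta)\mp\eta\kappa'(v)-\eta\delta<\kappa(v)$. So irregular values of $n+h$ contribute $O(E_vL^{-\gamma})$ to the expectations in \eqref{pair}. Likewise, by \eqref{SD}, $n$ is $(u,\delta)$-regular with $\PP_u$-probability $1-o(1)$ when $0\le u\le 1$.

\subsection{Gaps and clusters}

\begin{lem}\label{gaps}
Fix $u\in[0,1]\cup\{*\}$ and $A>0$.
\begin{itemize}
\item[(i)] If $J\subset[-L^A,L^A]\setminus\{0\}$ consists of $H\geq1$ consecutive integers, then
$$\PP_u\big((n+J)\cap\cN=\emptyset\big)\lesssim L^{1/2}/H.$$
\item[(ii)] Fix $0<v<1$ and $\delta>0$. With $\PP_u$-probability $1-o(1)$ there is a $(v,\delta)$-regular integer in $(n,n+L^{2\delta}\ell_v(T_v)]$.
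\end{itemize}
\end{lem}
\begin{proof}
For $0\le v<1$ put
$$\psi(m)=1_{m\equiv1\,(4)}\prod_{p\mid m,\ 2<p\le P}(1+\chi(p))^v,\qquad w(m)=\frac{\psi(m)\rho(m)}{2\rho_P(m)},$$
with $w(m)=0$ if $\psi(m)=0$. Then $\psi/\rho_P$ is local, $w\lesssim r^v$ and $\M\psi=E_vL^{o(1)}$. Let $W=\sum_{h\in J}w(n+h)$ and $M=H\,\M\psi$. We claim that
\begin{equation}\label{moments}
\begin{split}
\E'_uW&=M\big(1+O(L^{o(1)}/H)\big),\\
\E'_u\sum_{h\ne h'\in J}w(n+h)w(n+h')&=M^2\big(1+O(L^{o(1)}/H)\big).
\end{split}
\end{equation}

Let $\phi=\rho_P^u$, or $\phi=1$ if $u=*$. By Proposition \ref{model}, up to an arbitrarily large negative power of $L$, the term $(h,h')$ of the second sum is $(\M\psi)^2$ times
$$\frac{\M\,\phi(\nu)\psi(\nu+h)\psi(\nu+h')}{\M\phi\,(\M\psi)^2}=\prod_{p\le P}(1+e_p(h,h'))=\sum_de_d(h,h').$$
Here $d$ is squarefree and $e_d=\prod_{p\mid d}e_p$. The function $e_p$ has period $p$ in each variable (period $4$ if $p=2$), has mean zero, and satisfies
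$$e_p(h,h')\ll p^{-2}+p^{-1}1_{p\mid hh'(h-h')}.$$
Hence the sum of $|e_d|$ over a period square is at most $\tau(d)^{O(1)}$, where $\tau$ is the divisor function.

If $1<d\le H$, the complete period squares in $J\times J$ contribute zero. The rest of $J\times J$ and its diagonal are covered by $O(H/d)$ squares. So these $d$ contribute $\lesssim H$ in total to the sum over $h\neq h'$. For the remaining $d$, for $h\ne h'$ and any small $\epsilon>0$,
$$\sum_{d>H}|e_d(h,h')|\le H^{-1+\epsilon}\prod_p\big(1+p^{1-\epsilon}|e_p(h,h')|\big)\ll_\epsilon H^{-1+\epsilon}|hh'(h-h')|^\epsilon.$$
This proves the second formula in \eqref{moments}. The first is proved in the same way. There $e_p(h)\ll p^{-2}+p^{-1}1_{p\mid h}$, and the sum of $|e_d|$ over a period is $\ll\tau(d)^{O(1)}/d$.

For (i) take $v=0$. Then $w\lesssim1$, so the variance of $W$ is $\lesssim M+M^2/H$. Chebyshev's inequality gives $\PP'_u(W=0)\lesssim L^{1/2}/H$.

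For (ii) take $J=\Z\cap(0,L^{2\delta}\ell_v(T_v)]$, so that $M=T_v^vL^{2\delta+o(1)}$. Let $W_1$ be the part of $W$ which comes from regular integers. Then $\E'_uW_1=M(1+O(L^{-\gamma}))$. The diagonal part of $\E'_uW_1^2$ is $\lesssim T_v^vL^\delta M\lesssim M^2L^{-\delta}$, and the rest is bounded by \eqref{moments}. Hence
$$\PP'_u(W_1>0)\ge(\E'_uW_1)^2/\E'_uW_1^2\ge1-O(L^{-\gamma}).$$
In both cases we conclude with $\PP_u\lesssim\PP'_u$.
\end{proof}

\begin{lem}\label{cluster}
Fix $u\in[0,1]$ and $\epsilon,A>0$. Uniformly for $1\le T\le L^A$,
$$\PP_*\Big(\sum_{0\le h\le\ell_u(T)}\min\{r(n+h),T\}>L^\epsilon T\Big)\ll L^{-A}.$$
\end{lem}
\begin{proof}
Let $\xi_h=\min\{r(n+h)/T,1\}$. Every positive integer power of $\xi_h$ is at most $(r(n+h)/T)^u$. By \eqref{upper}, for each fixed $k$,
$$\E_*\Big(\sum_h\xi_h\Big)^k\lesssim\sum_{i\le k}\big(\ell_u(T)E_uT^{-u}\big)^i=k.$$
Apply Markov's inequality with $k>A/\epsilon$.
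\end{proof}

\section{The size of $\zeta_\lambda(2q)$}\label{sec-zeta}

\begin{lem}\label{zeta}
Fix $s>1$, $\epsilon>0$ and $u\in\{0,*\}$. There is $\delta>0$ such that, with $\PP_u$-probability $1-o(1)$,
$$\sum_{m\ne n}\frac{r(m)}{|m-n|^s}\le L^{s\kappa(1/s)+\epsilon},\qquad\inf_{|\lambda-n|\le L^{1/2+\delta}}\sum_{m\ne n}\frac{r(m)}{|m-\lambda|^s}\ge L^{s\kappa(1/s)-\epsilon}.$$
\end{lem}
\begin{proof}
Put $v=1/s$. By \eqref{tail}, the terms with $|m-n|>L^A$ are negligible if $A$ is large. By \eqref{pair},
$$\E_u\Big(\sum_{1\le|h|\le L^A}\frac{r(n+h)}{|h|^s}\Big)^v\le\sum_{1\le|h|\le L^A}\frac{\E_u\,r(n+h)^v}{|h|}\lesssim E_v,$$
and Markov's inequality gives the upper bound.

For the lower bound we keep only the integer supplied by Lemma \ref{gaps}(ii). By convexity $v\kappa'(v)-\kappa(v)\ge-\kappa(0)$, that is, $\ell_v(T_v)\ge L^{1/2}$. So this term is at least
$$T_vL^{-\delta}\big(2L^{2\delta}\ell_v(T_v)\big)^{-s}=2^{-s}E_v^sL^{-(1+2s)\delta}.\qedhere$$
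\end{proof}

\subsection{Proof of Theorem \ref{general}}
There are $\asymp x/\sqrt L$ eigenvalues in $(x,2x]$, and the map $j\mapsto\tilde n_j$ is at most two-to-one. So an event of $\PP_0$-probability $1-o(1)$ holds at $\tilde n_j$ for almost all $j$. This gives the size of $r(\tilde n_j)$, since $\kappa'(0)=\frac12\log2$.

As $\sum\Delta_j\ll x$, we have $\Delta_j\le L^{1/2+\delta}$ for almost all $j$. Also $|m-\lambda_j|\ge\frac12|m-\tilde n_j|$ for all $m\in\cN$. Lemma \ref{zeta} therefore gives, along a subsequence of full density,
$$\sum_{m\ne\tilde n_j}r(m)|m-\lambda_j|^{-s}=(\log\lambda_j)^{s\kappa(1/s)+o(1)}$$
for all rational $s>1$. The left side multiplied by $2^{-s}$ is monotone in $s$, so the same holds for all real $s>1$. Take $s=2q$. \qed

\subsection{Proof of Theorem \ref{multi}}
By \eqref{SD} with $u=0$ and Lemma \ref{gaps}(i) with $u=*$, we have $\Delta(t)=L^{1/2+o(1)}$ for all $t\in(x,2x]$ outside a set $\cE_x$ of measure $o(x)$. Apply Lemma \ref{zeta} with $u=*$ and $n=\lceil t\rceil$, and use monotonicity as above. After enlarging $\cE_x$ we also have $\zeta_t(s)=L^{s\kappa(1/s)+o(1)}$ for all $s>1$. Hence \eqref{spectrum} holds along any sequence of points $t\in(x,2x]\setminus\cE_x$ with $x\to\infty$. The case $q=1$ follows from the monotonicity of $H_q$.

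The function $S$ maps each gap of $\cN$ increasingly onto $\R$. Let $\sigma_\beta$ be the measure with mass $1/S'(\lambda)$ at each positive solution of $S(\lambda)=\beta$. A change of variable in each gap gives
$$\int_\R\sigma_\beta(\cE)\,d\beta=\meas\cE.$$
Choose $x_k\to\infty$ with $\sum_k\meas(\cE_{x_k})/x_k<\infty$. Then $\sigma_\beta(\cE_{x_k})=o(x_k)$ for almost every $\beta$.

On the other hand, $\sigma_\beta$ is the restriction to $(0,\infty)$ of the representing measure of the Herglotz function $1/(\beta-S)$. By \eqref{poisson}, $1/(\beta-S(xz))\to1/(\beta-i\pi^2)$ for every $z$ in the upper half-plane. Pointwise convergence of Herglotz functions implies vague convergence of their measures, so
$$\sigma_\beta((x,2x])\sim\frac{\pi x}{\pi^4+\beta^2}.$$
Thus, for almost every $\beta$, the solutions outside $\cE_{x_k}$ carry a proportion $1-o(1)$ of the mass of $(x_k,2x_k]$. In particular they exist for all large $k$.

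Within distance $1$ of such a solution we have $S'\ge L^{-2}$. So the eigenvalue of the given quantization in the same gap is at distance $O(x_k^{-1/10}L^2)$ from it, and obeys the same asymptotics. \qed

\section{The location of the new eigenvalues}\label{sec-loc}

From now on $\Lambda$ is a quantization with exponent $b$, and
$$B=L^b,\qquad Y=L^{b+2},\qquad X=Y^{10}.$$

\subsection{Good blocks}
Fix $u\in[0,1]$. A block $I=[t_0-X,t_0+X]\subset(x,2x]$, with $z_0=t_0+100iX$, is called {\em good} if
\begin{itemize}
\item[(G1)] $|S(t_0+iX)-i\pi^2|\le1$ and $|S(z_0)-i\pi^2|\le1$;
\item[(G2)] $\sum_{n\in I\cap J}\min\{r(n),T\}\le L^{\epsilon(x)}T$ for all $1\le T\le X^3$ and all intervals $J$ of length $\ell_u(T)$.
\end{itemize}
Here $\epsilon(x)\to0$ sufficiently slowly. We can tile $(x,2x]$ by good blocks, apart from $O(xL/X^2)$ exceptional blocks. For (G1) this follows from Lemma \ref{meansq}, on averaging over the position of the tiling. For (G2) it follows from Lemma \ref{cluster} and a union bound, since it suffices to consider powers of two $T$ and intervals starting at an integer of $I$.

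In a good block $\sum_{n\in I}r(n)\le2X\im S(t_0+iX)\le22X$. Let $\Phi$ be obtained from $\Phi^{t_0}$ by subtracting any set of terms $r(n)/(n-z)$ with $n\in I$. Then $|\Phi(z_0)-i\pi^2+\beta(t_0)|\le2$, and so
\begin{equation}\label{top}
|\Phi(z_0)|\asymp1+|\beta(t_0)|=BL^{o(1)}.
\end{equation}

\subsection{The eigenvalue attached to a pole}
For $n\in\cN\setminus\{0\}$ let $S_n$ be the value of $S(z)-r(n)/(n-z)$ at $z=n$. It is real. The variation of this function on the scale $H$ is controlled by
$$V_H(n)=\sum_{m\ne n}r(m)\min\Big\{\frac1{|m-n|},\frac H{|m-n|^2}\Big\}.$$
Fix $u\in[0,1]$, and let $H=L^\theta$ with $0<\theta<\log2$ fixed. Then
\begin{equation}\label{var}
V_H(n)\le L^{-\gamma}\quad\text{with $\PP_u$-probability }1-o(1).
\end{equation}
Indeed, the terms with $|m-n|>L^{10}$ are negligible by \eqref{tail}. For $\frac12<v<1$ the sum of the others has $v$-th moment $\lesssim E_vH^{1-v}$, by \eqref{pair}. This is a negative power of $L$ when $v$ is close to $1$, because $\kappa(1)=0$ and $\kappa'(1)>\theta$.

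\begin{prop}\label{attach}
Fix $u\in[0,1)$ with $\kappa'(u)<b+\frac12$, and $\epsilon>0$. With $\PP_u$-probability $1-o(1)$ we have
\begin{equation}\label{size}
BL^{-\epsilon}\le|S_n-\beta(n)|\le BL^\epsilon,
\end{equation}
and there is an index $j=j(n)$ such that $\tilde n_j=n$ and
\begin{equation}\label{root}
\frac{r(n)}{\lambda_j-n}=S_n-\beta(n)+O(L^{-\gamma}).
\end{equation}
The constant $\gamma$ does not depend on $\epsilon$.
\end{prop}
\begin{proof}
Let $H=\ell_u(T_u)$. Its exponent $u\kappa'(u)-\kappa(u)$ lies in $[\frac12,\log2)$. The exponent of $T_u/H$ is $\kappa(u)+(1-u)\kappa'(u)$, which is negative by strict convexity. So we may assume that $V_H(n)+r(n)/H\ll L^{-\gamma}$, and hence that
$$S(n+iH)=S_n+O(L^{-\gamma}).$$
We may take $\epsilon$ to be small in terms of $\gamma$, $u$ and $b$. We may also assume that $n$ is $(u,\epsilon/3)$-regular and, by \eqref{tail}, that it lies in a good block.

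By (G2) with $T=T_u$, the intervals $(n-H,n+H)$ around the regular $n$ in a good block overlap $\lesssim L^{\epsilon/3}$ times. Apply \eqref{sum1} and \eqref{top} to $g=\Phi^{t_0}$ and to $g=-1/\Phi^{t_0}$. It follows that
$$2BL^{-\epsilon}\le|\Phi^{t_0}(n+iH)|\le\tfrac12BL^\epsilon$$
for all but $\lesssim L^{-2\epsilon/3}X/H$ of these $n$. Each regular $n$ has probability $O(L^{\epsilon/3}H/x)$. So the exceptions in all blocks have total probability $\lesssim L^{-\epsilon/3}$, and \eqref{size} follows from \eqref{freeze}.

Let $h=L^{1/2-\epsilon}$. By \eqref{pair} with $v=0$, we may assume that no other element of $\cN$ is within $2h$ of $n$. Since $h\le H$, for real $t$ with $0<|t-n|\le h$ we have
\begin{equation}\label{near}
\Phi^n(t)=\frac{r(n)}{n-t}+S_n-\beta(n)+O(V_H(n)).
\end{equation}
The hypothesis on $u$ gives $r(n)/h=o(BL^{-\epsilon})$. Suppose that $S_n>\beta(n)$. Then $\Phi^n(n+h)\ge\frac12BL^{-\epsilon}$. As $\Phi^n$ increases on the gap to the right of $n$, \eqref{freeze} shows that the eigenvalue $\lambda_j$ in this gap lies in $(n,n+h)$. So $\tilde n_j=n$, and \eqref{near} gives \eqref{root}. If $S_n<\beta(n)$ we use the gap to the left.
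\end{proof}

The choice $u=0$ is always allowed, because $\kappa'(0)=\frac12\log2<\frac12$. The map $n\mapsto j(n)$ is strictly increasing, and the numbers of old and new eigenvalues in $(x,2x]$ differ by $O(1)$. Hence {\em almost every index $j$ is of the form $j(n)$}, and for almost all $j$
\begin{equation}\label{typical}
\Delta_j=L^{\frac12\log2-b+o(1)}.
\end{equation}

\begin{remark}
It follows that $n\mapsto j(n)$ sends almost all pairs of neighbours to pairs of neighbours, and that the displacements are $o(\sqrt L)$. So the normalized spacings of $\Lambda$ have a limiting distribution if and only if those of $\cN$ do, and the limits agree. This extends a result of \cite{RU14} from weak to strong coupling on the square torus.
\end{remark}

\subsection{Proof of Theorem \ref{cauchy}}
By \eqref{root} it is enough to show that $\E_0e^{i\xi S_n}\to e^{-\pi^2\xi}$ for each $\xi>0$. Let $H=L^{3/5}$. By \eqref{var} and the regularity of $n$, with $\PP_0$-probability $1-o(1)$ we have $S(t+iH)=S_n+o(1)$ uniformly for $n-H\le t<n$.

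Let $N(t)=\#(\cN\cap(t,t+H])$ and $\bar N=H\,\#(\cN\cap(x,2x])/x$. Since $H/\sqrt L\to\infty$, \cite[Corollary 1.1]{MR20} states that $N(t)=(1+o(1))\bar N$ for all $t\in(x,2x]$ outside a set of measure $o(x)$. The function $N(t)/\bar N$ is non-negative with mean $1+o(1)$, so it also tends to $1$ in $L^1$. As $|e^{i\xi S}|\le1$ in the upper half-plane,
$$\E_0e^{i\xi S_n}=\frac1x\int_x^{2x}e^{i\xi S(t+iH)}\frac{N(t)}{\bar N}dt+o(1)=\frac1x\int_x^{2x}e^{i\xi S(t+iH)}dt+o(1).$$
Move the line of integration to height $L^2$, at a cost of $O(L^2/x)$, and apply Lemma \ref{meansq}. \qed

\section{An upper bound for the mean distance}\label{sec-mean}

The mean of $\Delta_j$ is carried by a set of density zero, so exceptional sets of probability $o(1)$ can no longer be discarded. In this section we fix $u\in(\frac12,1]$ and put
$$R=BL^{1/2},\qquad\mu=R/\ell_u(R)=E_uR^{1-u}.$$

\begin{prop}\label{mean}
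We have $\sum_{x<\lambda_j\le2x}\Delta_j\lesssim x\mu/B$.
\end{prop}

The idea is to remove the poles of the spectral function in order of multiplicity, and to follow the slopes at its zeros.

\subsection{Removing poles}
Let $I$ be a good block and $\Phi=\Phi^{t_0}$. For $T\geq1$ define
$$\Phi_T(z)=\Phi(z)-\sum_{n\in I,\ r(n)\le T}\frac{r(n)}{n-z},\qquad\Sigma(T)=\sum_{\lambda\in I,\ \Phi_T(\lambda)=0}\Phi_T'(\lambda)^{-1/2}.$$

\begin{lem}\label{slopes}
If $\ell_u(T)\le X$, then $\Sigma(T)\lesssim \dfrac{X\sqrt T}{B\,\ell_u(T)}+\sqrt X$.
\end{lem}
\begin{proof}
Fix $0<\eta<1$, and put
$$H=\ell_u(T),\qquad T'=TL^\eta,\qquad f=\Phi_T-\Phi_{T'},\qquad g=-1/\Phi_{T'}.$$
Note that $T'\le X^3$. By (G2), $\Phi_T$ has $\lesssim1$ poles in each subinterval of $I$ of length $H$. By interlacing, the same is true of its zeros.

All but at most two of the zeros in $I$ lie between two poles in $I$. The two exceptions contribute $O(\sqrt X)$, by \eqref{mass} applied to $-1/\Phi_T$. For any other zero $\lambda$, let $y$ be the larger of $H$ and the distance from $\lambda$ to the nearest pole of $\Phi_T$, and put $z=\lambda+iy$. The intervals $(\lambda-y,\lambda+y)$ with $y>H$ are disjoint, so the whole family has overlap $\lesssim1$. Moreover $\Phi'_T(\lambda)\ge T/y^2$.

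A pole of $f$ within distance $H$ of $\lambda$ contributes at most $\sqrt{T'\Phi_T'(\lambda)}$ to $|f(\lambda)|$, and there are $\lesssim1$ such poles. The other poles contribute $\lesssim T'/H$ in total. Hence
\begin{equation}\label{fbound}
|f(\lambda)|\lesssim L^\eta\frac yH\sqrt{T\Phi'_T(\lambda)}.
\end{equation}
If $f(\lambda)\ne0$, then $f(\lambda)g(\lambda)=1$ and $g'(\lambda)\le\Phi'_T(\lambda)g(\lambda)^2$. So \eqref{CS} gives
$$1\le|f(\lambda)||g(z)|+\sqrt{\Phi_T'(\lambda)\,y\im g(z)}.$$
This also holds if $f(\lambda)=0$, for then $g$ has a pole at $\lambda$ of weight at least $1/\Phi'_T(\lambda)$. Together with \eqref{fbound} it yields
$$\Phi'_T(\lambda)^{-1/2}\lesssim L^\eta\frac{\sqrt T}H\,y|g(z)|+\sqrt{y\im g(z)}.$$
We sum over $\lambda$, using Lemma \ref{herg} and \eqref{top}, and obtain
$$\Sigma(T)\lesssim L^\eta\frac{X\sqrt T}{B\,\ell_u(T)}+\Sigma(T')+\sqrt X.$$

Iterate this until $\ell_u(T')>X$. The number of steps is bounded independently of $x$. At the end (G2) leaves $\lesssim1$ zeros in $I$, so $\Sigma(T')\lesssim\sqrt X$ by \eqref{mass}. Since $u>\frac12$, the ratio $\sqrt T/\ell_u(T)$ decreases with $T$. This proves the lemma up to a factor $L^\eta$, and $\eta$ is arbitrary.
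\end{proof}

\begin{lem}\label{flat}
Let $\lambda$ run over the zeros of $\Phi$ for which $\Delta(\lambda)^2\Phi'(\lambda)\le2R$ and $[\lambda-\Delta(\lambda),\lambda+\Delta(\lambda)]\subset I$. Then $\sum_\lambda\Delta(\lambda)\lesssim X\mu/B$.
\end{lem}
\begin{proof}
Put $H=\ell_u(R)$, $f=\Phi-\Phi_R$ and $g=-1/\Phi_R$. We have $H,R\le Y$ and $\mu/B\ge1/Y$. So Lemma \ref{slopes} gives
\begin{equation}\label{sigmaR}
\sqrt R\,\big(\Sigma(R)+\sqrt X\big)\lesssim X\mu/B.
\end{equation}

The intervals $I_\lambda=\{t:|t-\lambda|\le\Delta(\lambda)/2\}$ are disjoint, and $f$ and $\Phi_R$ are non-decreasing on each of them. Suppose that $\Phi_R$ has a zero $\lambda'\in I_\lambda$. Then
$$\Phi'_R(\lambda')\le4\Phi'(\lambda)\le8R/\Delta(\lambda)^2.$$
These $\lambda$ contribute $O(\sqrt R\,\Sigma(R))$, which is acceptable.

Otherwise $\Phi_R$ has constant sign on $I_\lambda$. If it is negative, then $f(t)\ge f(\lambda)=|\Phi_R(\lambda)|\ge|\Phi_R(t)|$ on the right half of $I_\lambda$. If it is positive, then similarly $|f|\ge|\Phi_R|$ on the left half. It therefore suffices to bound the measure of $\{t\in I:|f(t)g(t)|\ge1\}$.

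Cover $I$, with bounded overlap, by intervals $J=[t_J-H,t_J+H]$ with $t_J\in I$, and let $z=t_J+iH$. By (G2) we have $|f(z)|\lesssim\mu$. So \eqref{boole} gives $\meas\{t\in J:|f(t)|\geq V\}\lesssim H\mu/V$ for all $V>0$. If $|f(t)g(t)|\ge1$, then one of the inequalities
$$|f(t)|\ge\frac1{2|g(z)|},\qquad|f(t)|\ge V,\qquad|g(t)-\re g(z)|\ge\frac1{2V}$$
holds. Take $V=\sqrt{\mu/\im g(z)}$ and apply \eqref{boole} to $g$. We get
$$\meas\{t\in J:|f(t)g(t)|\ge1\}\lesssim\mu H|g(z)|+\sqrt R\sqrt{H\im g(z)}.$$
Now sum over $J$, using Lemma \ref{herg}, \eqref{top} and \eqref{sigmaR}.
\end{proof}

\subsection{Proof of Proposition \ref{mean}}
The required bound is
$$x\mu/B=xE_uL^{1/2}R^{-u}\ge xL^{3/2}/Y.$$
The terms with $\Delta_j<1/Y$ contribute $O(x/Y)$. A gap with $\Delta_j>Y$ contains $\gg\Delta_j$ integers $n$ for which $(n,n+Y]$ misses $\cN$. By Lemma \ref{gaps}(i) for $\PP_*$, these terms contribute $\lesssim xL^{1/2}/Y$. So we may assume that $1/Y\le\Delta_j\le Y$. Note that the intervals $(\lambda_j-\Delta_j,\lambda_j+\Delta_j)$ are disjoint.

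{\em Small moment: $m_1(\lambda_j)\le R$.} The exceptional blocks contribute $O(xL/X)$, and the eigenvalues within $2Y$ of the end of a block contribute $O(xY/X)$. Any other $\lambda_j$ lies in a good block. For $|t-\lambda_j|\le\Delta_j/2$ we have $\Phi'(t)\gg Y^{-2}$. So, by \eqref{freeze}, $\Phi$ has a zero $\lambda=\lambda_j+O(x^{-1/10}Y^2)$. It satisfies $\Delta(\lambda)\sim\Delta_j$ and $\Delta(\lambda)^2\Phi'(\lambda)\sim m_1(\lambda_j)$. We apply Lemma \ref{flat} and sum over the blocks.

{\em Large moment: $m_1(\lambda_j)>R$.} By \eqref{tail},
$$\sum_j\Delta_j^3\sum_{|m-\lambda_j|>X}\frac{r(m)}{|m-\lambda_j|^2}\ll\frac{xY^3}X.$$
So we may discard those $j$ for which the terms with $|m-\lambda_j|>X$ contribute more than $R/2$ to $m_1(\lambda_j)$. Divide the remaining $j$ into $O(\log L)$ classes. The first is defined by $\Delta_j\le h$ with $h=L^{1/2}$, and the others by $h/2<\Delta_j\le h$ with $h=2^iL^{1/2}$, $i\ge1$. Since $u\le1$ and $|m-\lambda_j|\ge\Delta_j$ for $m\in\cN$, every $j$ in the class with parameter $h$ satisfies
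$$R^u\ll\sum_{|m-\lambda_j|\le X}r(m)^u\Big(1+\frac{|m-\lambda_j|}h\Big)^{-2u}.$$
Hence the class contributes
$$\ll R^{-u}\sum_{|k|\le X/h+1}(1+|k|)^{-2u}\sum_mr(m)^uU_k(m),$$
where $U_k(m)$ is the sum of $\Delta_j$ over the members of the class with $kh\le\lambda_j-m<(k+1)h$. By disjointness $U_k(m)\ll h$. The integers $m\notin(x,2x]$ contribute $x^{o(1)}$.

We claim that $\E_uU_k\lesssim L^{1/2}$. This is clear for the first class. In the other classes, $U_k(m)\ne0$ forces one of the four quarters of $m+[kh,(k+1)h)$ to miss $\cN$. Since $m\in\cN$, this quarter does not contain $m$. By Lemma \ref{gaps}(i) the event has $\PP_u$-probability $\lesssim L^{1/2}/h$, which proves the claim. The sum over $k$ converges, because $u>\frac12$. So each class contributes $\lesssim xE_uL^{1/2}R^{-u}$. \qed

\section{Proof of Theorem \ref{main}}\label{sec-main}

(i) Define $u_b$ by $\kappa'(u_b)=b+\frac12$ if $b\le\log2-\frac12$, and let $u_b=1$ otherwise. Since $\kappa'(\frac12)=(\log2)/\sqrt2<\frac12$, we have $\frac12<u_b\le1$. In both cases
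$$\alpha(b)=\tfrac12-b+\kappa(u_b)+(1-u_b)(b+\tfrac12).$$
Proposition \ref{mean} with $u=u_b$ therefore gives
$$\sum_{x<\lambda_j\le2x}\Delta_j\lesssim xL^{\alpha(b)-1/2}.$$

For the lower bound fix $0\leq u<u_b$ and a small $\epsilon>0$. The $(u,\epsilon)$-regular $n$ which satisfy Proposition \ref{attach} have $\PP_u$-probability $1-o(1)$, so their number is $\gg xE_uT_u^{-u}L^{-\epsilon}$. They give distinct indices $j$ with $\Delta_j\gg T_uL^{-2\epsilon}/B$. Hence
$$\sum_{x<\lambda_j\le2x}\Delta_j\gg xL^{\kappa(u)+(1-u)\kappa'(u)-b-3\epsilon}.$$
The exponent tends to $\alpha(b)-\frac12$ as $\epsilon\to0$ and $u\to u_b$. Now sum over dyadic intervals, and divide by $\#\{\lambda_j\le x\}\asymp x/\sqrt L$.

(ii) The sizes of $r(\tilde n_j)$ and $\Delta_j$ are given by Theorem \ref{general} and \eqref{typical}. Let $s=2q>1$. By convexity $\kappa(1/s)\le-\frac12(1-1/s)$. Theorem \ref{general} now shows that, along a subsequence of full density which does not depend on $q$,
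$$0\le\frac{m_q(\lambda_j)}{r(\tilde n_j)}-1\le(\log\lambda_j)^{-\frac12(s-1)(1-\log2)+o(1)}\to0.$$
This gives the formula for $h_q$, and hence the one for $H_q$ when $q\ne1$. The case $q=1$ follows from $H_2\le H_1\le H_{3/4}$.

(iii) By (i), $\log N_q(\lambda)\sim\frac{2q}{2q-1}\alpha(b)\log\log\lambda$. By (ii), both $h_q$ and $H_q$ are asymptotic to $\frac12\log2\cdot\log\log\lambda$ along $\Lambda'$. \qed

\section{Proof of Proposition \ref{model}}\label{sec-model}

We use the following theorem of Tolev \cite{To12}. If $\eta_a(Q)$ is the number of solutions of $x_1^2+x_2^2\equiv a\pmod Q$, then
\begin{equation}\label{tolev}
\sum_{\substack{m\le t\\m\equiv a\,(Q)}}r(m)=\pi\frac{\eta_a(Q)}{Q^2}t+O\big((Q^{1/2}+t^{1/3})(a,Q)^{1/2}\tau(Q)^4\log^4t\big).
\end{equation}
Below, $A'$ is an arbitrarily large constant, and {\em smooth} means free of prime factors above $P$.

{\em Truncation.} Fix $C,\delta>0$ and put $\sigma=\log\vartheta/\log P$. By convexity $p^\sigma\le1+\vartheta\log p/\log P$ for $p\le P$, so $\sum_{p\le P}p^{\sigma-1}\ll\log L$. Rankin's method gives
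\begin{equation}\label{rankin}
\sum_{\substack{d>x^\delta\\d\text{ smooth}}}\frac{\tau(d)^C}d\le x^{-\delta\sigma}\prod_{p\le P}\big(1+O(p^{\sigma-1})\big)\le e^{-\delta\vartheta\log\vartheta}L^{O(1)}\ll L^{-A'}.
\end{equation}
A local function can be written as $\omega_2(n)\sum_{d\mid n}c_d$, where $d$ is odd and smooth and $|c_d|\le\tau(d)^C$. By \eqref{rankin}, deleting the terms with $d>x^\delta$ changes it by $O(L^{-A'})$ in mean absolute value, both on $[1,3x]$ and with respect to $\M$. All functions involved are bounded by fixed powers of the divisor function (of the smooth part, in the case of $\M$), whose moments are $L^{O(1)}$. By H\"older's inequality we may therefore truncate any local factor, or undo a truncation, with an error $O(L^{-A'})$.

We truncate each $f_i$ at $d_i\le x^{1/(100k)}$. If $e=0$, the proposition follows on counting the integers in each of the resulting progressions with an error $O(1)$.

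{\em Replacing a factor $\rho$.} Let $e\ge1$ and $m=n+h_e$. It suffices to show that $\rho(m)$ may be replaced by $2\rho_P(m)$. Since $2\rho_Pf_e$ is local, this reduces $e$ by one. By the above we may use, in place of $\rho_P$,
$$\rho^\sharp(m)=\sum_{\substack{d\mid m,\ d\le x^{1/10}\\d\text{ smooth}}}\chi(d).$$

If $e=2$, we expand the other factor $\rho$ at $m'=n+h_1\equiv1\pmod4$ as
$$\rho(m')=2\sum_{d_0\mid m',\ d_0^2<m'}\chi(d_0)+O(1_{m'\text{ is a square}}).$$
The squares contribute $O(x^{1/2+o(1)})$ to the sum over $n$. If $e=1$, put $d_0=1$. The cofactor of $\rho(m)$ is now a linear combination of indicator functions of sets
$$\{m\in J:m\equiv a\ (\mathrm{mod}\ Q)\},\qquad Q=4[d_0,\dots,d_k]\ll x^{0.51},\quad a\equiv1\ (\mathrm{mod}\ 4),$$
where $J\subset[x/2,3x]$ is an interval. The coefficients $w$ satisfy $\sum|w|\ll x^{0.52}$ and $\sum|w|\tau(Q)/Q\ll L^{O(1)}$. When $e=2$, $(a,d_0)$ divides $h_1-h_2$. So in both cases $(a,Q)$ is smooth and at most $x^{0.02}$. It is enough to prove that
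\begin{equation}\label{AP}
\sum_{m\in J,\ m\equiv a\,(Q)}\big(\rho(m)-2\rho^\sharp(m)\big)\ll\frac{x\tau(Q)}{QL^{A'}}+x^{0.35}.
\end{equation}

For odd $p$, the image of Haar measure on $\Z_p^2$ under $x_1^2+x_2^2$ has density $(1-\chi(p)/p)\rho(p^{v_p(\nu)})$. Indeed, the form is equivalent to $x_1x_2$ if $\chi(p)=1$, and is the norm of the unramified quadratic extension otherwise. Also $\eta_a(2^i)=2^{i+1}$ for $i\ge2$ and $a\equiv1\pmod4$. Write $\M_a$ for the mean conditional on $\nu\equiv a\pmod Q$. A prime $p>P$ which divides $Q$ does not divide $a$, so
$$\frac\pi4\frac{\eta_a(Q)}Q=2\M_a\rho_P\cdot\frac\pi4\prod_{p\le P}\Big(1-\frac{\chi(p)}p\Big)\prod_{p\mid Q,\ p>P}\Big(1-\frac{\chi(p)}p\Big).$$
By Leibniz's formula for $\pi/4$ and the prime number theorem modulo $4$, the factor after $2\M_a\rho_P$ is $1+O(L^{-A'})$. Moreover $\M_a\rho_P\ll L\tau(Q)$. Thus \eqref{tolev} shows that the sum of $\rho(m)$ in \eqref{AP} is $2|J|Q^{-1}\M_a\rho_P$, with an admissible error.

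The sum of $2\rho^\sharp(m)$ is $2|J|Q^{-1}\M_a\rho^\sharp+O(x^{1/10})$, by direct counting. Finally, the conditional probability that $d\mid\nu$ is $(d,Q)/d$ if $(d,Q)\mid a$, and zero otherwise. Hence, by \eqref{rankin},
$$\M_a|\rho_P-\rho^\sharp|\le\tau(Q)\sum_{\substack{d>x^{0.08}\\d\text{ smooth}}}\frac1d\ll\tau(Q)L^{-A'}.$$
This proves \eqref{AP}, and with it the proposition. \qed

\end{document}
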